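\documentclass[12pt,reqno]{amsart}
\usepackage{geometry,amssymb,mathrsfs}
\usepackage[all]{xy}

\def\cA{\mathscr{A}}
\def\cB{\mathscr{B}}
\def\cC{\mathscr{C}}
\def\cD{\mathscr{D}}
\def\cF{\mathscr{F}}
\def\cH{\mathscr{H}}
\def\cO{\mathscr{O}}
\def\cT{\mathscr{T}}
\def\TP{\mathsf{TorsPair}}
\def\mod{\operatorname{mod}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\id}{id}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Example}[Lemma]{Example}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{ThmIntro}{Theorem}
\renewcommand{\theThmIntro}{\Alph{ThmIntro}}

\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[Sharp conditions for tilting]{Sharp conditions for tilting proper abelian subcategories}
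\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Happel--Reiten--Smal\o\ tilting, negative cluster category, negative self extension, torsion pair}
\subjclass[2020]{18E10, 18E40, 18G80}

\begin{abstract}
J\o rgensen extended Happel--Reiten--Smal\o\ tilting to proper abelian subcategories of Krull--Schmidt triangulated categories, assuming that the first four negative self extensions vanish. Without any of these assumptions, we give a necessary and sufficient condition for a tilt to be proper abelian.

\medskip
\noindent
We deduce that two vanishing negative self extensions make every tilt proper abelian, and we show that three give J\o rgensen's bijection. Both numbers are optimal.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

This paper determines how many negative self extensions of a proper abelian subcategory must vanish for Happel--Reiten--Smal\o\ tilting to work. Throughout, $\cC$ is an arbitrary triangulated category with suspension $\Sigma$. Short triangles and the operation $*$ are recalled in Section \ref{sec:setup}.

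\begin{Definition}[{after \cite{JorSMS}, \cite{Jor}}]
\label{def:main}
Let $n \in \{0,1,\ldots,\infty\}$.
\begin{enumerate}
\item An extension closed subcategory $\cA \subseteq \cC$ is {\em proper abelian} if it is abelian and its short exact sequences are exactly the short triangles with terms in $\cA$.
\item A subcategory $\cA$ satisfies {\em condition $E_n$} if $\cC(\Sigma^s\cA,\cA)=0$ for all integers $1 \leqslant s \leqslant n$. Condition $E_0$ is void.
\item For proper abelian $\cA$ and $\cB$, write $\cA \preccurlyeq \cB$ if $\cA \subseteq \cB * \Sigma^{-1}\cB$ and $\cB \subseteq \Sigma\cA * \cA$. The {\em interval} $[\cA,\Sigma\cA]_n$ consists of the proper abelian $\cB$ which satisfy $E_n$ and $\cA \preccurlyeq \cB$.
\end{enumerate}
\end{Definition}

Closure under extensions is used tacitly in \cite{Jor}, and cannot be omitted; see Remark \ref{rmk:closed}. Let $\TP(\cA)$ be the class of torsion pairs in $\cA$, ordered by inclusion of torsion free classes, and set
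\[
  \Phi(\cT,\cF) = \Sigma\cF * \cT, \qquad
  \Psi(\cB) = (\cA \cap \cB, \cA \cap \Sigma^{-1}\cB).
\]
We call $\Phi(\cT,\cF)$ a {\em tilt} of $\cA$. J\o rgensen \cite[thm.\ B]{Jor} proved that if $\cC$ is Krull--Schmidt and $\cA$ satisfies $E_n$ with $n \geqslant 4$, then $\Phi$ and $\Psi$ are inverse isomorphisms between the partially ordered classes $\TP(\cA)$ and $[\cA,\Sigma\cA]_{n-1}$. This generalises the classical theory for hearts, see \cite{BR}, \cite{HRS}, \cite{W}.

His theorem makes two assertions: tilts are proper abelian, and all members of the interval are tilts. The first admits a complete answer with no vanishing assumption.

\begin{ThmIntro}
\label{thm:criterion}
Let $(\cT,\cF)$ be a torsion pair in a proper abelian subcategory $\cA$ of $\cC$. The tilt $\cB = \Sigma\cF * \cT$ is proper abelian if and only if the following hold.
\begin{itemize}
\item[(a)] $\cC(\Sigma\cF,\cT) = 0$.
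\item[(b)] For $t \in \cT$, $f \in \cF$, $b \in \cB$, all compositions
\[
  b \to \Sigma^{-1}t \to \Sigma f \qquad\mbox{and}\qquad t \to \Sigma^2 f \to b
\]
are zero.
\end{itemize}
In this case $(\Sigma\cF,\cT)$ is a torsion pair in $\cB$, and $\Psi(\cB) = (\cT,\cF)$.
\end{ThmIntro}

Conditions (a) and (b) hold for every torsion pair if $\cA$ satisfies $E_2$. Condition (b) also holds if $\cC(\cT,\Sigma^2\cF)=0$. For instance, if $\Sigma^2 \cong \id$, then the tilt is proper abelian precisely when $\cC(\cF,\Sigma\cT)=0$, that is, when the torsion pair is split.

Our second result extends J\o rgensen's bijection to $n=3$, removes the Krull--Schmidt assumption, and shows that only $E_1$ need be imposed on members of the interval.

\begin{ThmIntro}
\label{thm:three}
Let $\cA$ be a proper abelian subcategory of $\cC$ satisfying $E_n$, where $3 \leqslant n \leqslant \infty$. Then $[\cA,\Sigma\cA]_{n-1} = [\cA,\Sigma\cA]_1$, and there are order preserving, mutually inverse bijections
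\[
  \xymatrix{ \TP(\cA) \ar[rr]<1ex>^-{\Phi} && [\cA,\Sigma\cA]_1. \ar[ll]<1ex>^-{\Psi} }
\]
\end{ThmIntro}

In view of Theorem \ref{thm:criterion}, one would expect this for $n=2$ as well. That is false, by Theorem \ref{thm:sharp} below, but a bijection survives onto the following part of the interval:
\[
  [\cA,\Sigma\cA]_n^{\circ} = \{\, \cB \in [\cA,\Sigma\cA]_n \mid \cB \subseteq (\cB \cap \Sigma\cA) * (\cB \cap \cA) \,\}.
\]
The extra condition says that the triangles witnessing $\cB \subseteq \Sigma\cA * \cA$ can be chosen in $\cB$.

\begin{ThmIntro}
\label{thm:two}
Let $\cA$ be a proper abelian subcategory of $\cC$ satisfying $E_2$.
\begin{enumerate}
\item $\Phi$ and $\Psi$ are order preserving, mutually inverse bijections between $\TP(\cA)$ and $[\cA,\Sigma\cA]_1^{\circ}$.
\item If $\cA \cap (\Sigma^{-2}\cA * \Sigma^2\cA) = 0$, then $[\cA,\Sigma\cA]_1^{\circ} = [\cA,\Sigma\cA]_1$.
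\item The hypothesis of (ii) holds in each of the following cases: $\cA$ satisfies $E_3$; $\cC(\cA,\Sigma^2\cA)=0$; $\cA$ has no non-zero projective object; $\cA$ has no non-zero injective object.
\end{enumerate}
\end{ThmIntro}

In the Calabi--Yau case, tilting preserves $E_n$ and can be iterated. This was shown for $n \geqslant 4$ in \cite[thm.\ C]{Jor}, and it holds for all $n \geqslant 1$.

\begin{ThmIntro}
\label{thm:CY}
Let $n \geqslant 1$ be an integer, let $\cC$ be $(-n-1)$-Calabi--Yau over a field, and let $\cA$ be a proper abelian subcategory satisfying $E_n$. Then $\Phi$ and $\Psi$ are mutually inverse bijections between $\TP(\cA)$ and $[\cA,\Sigma\cA]_n^{\circ}$. If $n \geqslant 3$, then $[\cA,\Sigma\cA]_n^{\circ} = [\cA,\Sigma\cA]_n$.
\end{ThmIntro}

For $w \geqslant 2$, a $w$-simple minded system in a $(-w)$-Calabi--Yau negative cluster category generates a proper abelian subcategory satisfying $E_{w-1}$, see \cite[thm.\ A]{JorSMS}. So this subcategory can be tilted repeatedly at arbitrary torsion pairs. The results of \cite{Jor} give this for $w \geqslant 5$, while \cite{JorSMS} treats torsion pairs determined by simple objects.

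Our last result gives the exact range of each assertion. Here ``always'' means for all $\cC$ and all proper abelian $\cA \subseteq \cC$ satisfying $E_n$, and $\infty - 1 = \infty$.

\begin{ThmIntro}
\label{thm:sharp}
Let $m,n \in \{0,1,\ldots,\infty\}$.
\begin{enumerate}
\item The tilts of $\cA$ always belong to $[\cA,\Sigma\cA]_m$ if and only if $n \geqslant 2$ and $m \leqslant n-1$.
\item The members of $[\cA,\Sigma\cA]_m$ are always tilts of $\cA$ if and only if $\min(m,n) \geqslant 1$ and $\max(m,n) \geqslant 3$.
\item The last sentence of Theorem \ref{thm:CY} fails for $n=1$ and for $n=2$. For $n=2$, it can happen that $\cA$ has two torsion pairs while $[\cA,\Sigma\cA]_2$ is infinite.
\end{enumerate}
\end{ThmIntro}

Thus $\Phi : \TP(\cA) \to [\cA,\Sigma\cA]_m$ is always a well defined bijection precisely when $n \geqslant 3$ and $1 \leqslant m \leqslant n-1$. All our counterexamples are Krull--Schmidt. We do not classify the members of the interval which fail to be tilts when $n \leqslant 2$.

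Among related work, Kortegaard \cite{Ko} proved a snake lemma for $\Sigma\cA * \cA$ under $E_2$, and used it to study subcategories between $\cA$ and $\Sigma\cA * \cA$. Zhou \cite{Z} and Chen--Lin \cite{CL} developed tilting for extended hearts of $t$-structures. Cummings--Nkansah \cite{CN} characterised, by the vanishing of compositions like those in (b), when the short triangles in an abelian subcategory are exact. Our proof of Theorem \ref{thm:criterion} builds image factorisations by d\'evissage, in the spirit of Enomoto's work on semibricks \cite{E}. It replaces the criterion \cite[thm.\ D]{Jor}, which requires the tilt to satisfy $E_2$.

\section{Setup}
\label{sec:setup}

We use the following conventions and standard facts.
\begin{itemize}
\setlength\itemsep{4pt}

\item Subcategories are full, closed under isomorphisms, and contain $0$.

\item A diagram $x \to y \to z$ is a {\em short triangle} if it extends to a triangle $x \to y \to z \to \Sigma x$. The {\em fibre} of a morphism is the desuspension of its cone.

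\item $\cA * \cB$ consists of the middle terms of short triangles $a \to y \to b$ with $a \in \cA$, $b \in \cB$. The operation $*$ is associative. A subcategory $\cB$ is {\em extension closed} if $\cB * \cB \subseteq \cB$.

\item Let $\cB$ be extension closed. A {\em conflation} in $\cB$ is a short triangle with terms in $\cB$. Its first morphism is an {\em inflation} and its second a {\em deflation}. By the octahedral axiom, both classes are closed under composition. A morphism is {\em admissible} if it is a deflation followed by an inflation.

\item A commutative square with morphisms $w \to x \to z$ and $w \to y \to z$ is {\em homotopy cartesian} if, after one change of sign, it gives a short triangle $w \to x \oplus y \to z$. Such a square is a weak pushout and a weak pullback, and its parallel morphisms have isomorphic cones; see \cite[sec.\ 1.4]{N}.

\item Idempotents split in an abelian category, so a proper abelian subcategory is closed under direct summands in $\cC$.

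\item A {\em torsion pair} in a proper abelian subcategory $\cA$ is a pair of subcategories of $\cA$ with $\cC(\cT,\cF)=0$ and $\cA = \cT * \cF$. Each of $\cT$, $\cF$ is the orthogonal of the other in $\cA$, and both are extension closed in $\cC$. Moreover, $\cT$ is closed under quotients and $\cF$ under subobjects in $\cA$.

\item In $\cC^{\rm op}$ the suspension is $\Sigma^{-1}$, the pair $(\cF,\cT)$ is a torsion pair, and its tilt is $\Sigma^{-1}(\Sigma\cF * \cT)$. Hence each statement about the tilt has a dual, in which $\Sigma\cF$ and $\cT$ exchange roles. Conditions (a) and (b) are self dual.

\end{itemize}

\section{Lemmas on extension closed subcategories}

In this section, $\cB$ is an extension closed subcategory of $\cC$. The first lemma is essentially \cite[cor.\ 3.18]{NP} combined with \cite[ex.\ 8.6]{B}.

\begin{Lemma}
\label{lem:abelian}
$\cB$ is proper abelian if and only if each morphism in $\cB$ is admissible, each inflation is monic in $\cB$, and each deflation is epic in $\cB$.
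\end{Lemma}

\begin{proof}
The conditions are clearly necessary, so assume they hold. In a conflation, the inflation is a monic weak kernel of the deflation, hence a kernel. Dually, the deflation is a cokernel of the inflation.

Write a morphism of $\cB$ as $\gamma = \mu\varepsilon$ with $\varepsilon$ a deflation and $\mu$ an inflation. The kernel of $\varepsilon$ and the cokernel of $\mu$ are a kernel and a cokernel of $\gamma$. So $\varepsilon$ is the coimage and $\mu$ the image of $\gamma$, and $\cB$ is abelian. If $\gamma$ is monic, then $\varepsilon$ is invertible and $\gamma$ is an inflation. Hence each short exact sequence is a conflation.
\end{proof}

\begin{Lemma}
\label{lem:devissage}
Let $\gamma : b \to d$ be a morphism in $\cB$.
\begin{enumerate}
\item Let $b' \xrightarrow{\beta} b \to b''$ be a conflation. Suppose that $\gamma\beta$ is a deflation followed by an inflation with cone $c$, and that each morphism $b'' \to c$ is admissible. Then $\gamma$ is admissible.
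\item Let $d' \to d \xrightarrow{\delta} d''$ be a conflation. Suppose that $\delta\gamma$ is a deflation with fibre $c$ followed by an inflation, and that each morphism $c \to d'$ is admissible. Then $\gamma$ is admissible.
\end{enumerate}
\end{Lemma}

\begin{proof}
By duality it is enough to prove (i). Write $\gamma\beta = \mu\varepsilon$, where $\varepsilon : b' \to y$ is a deflation and $y \xrightarrow{\mu} d \xrightarrow{\pi} c$ is a conflation. Complete $\beta$ and $\varepsilon$ to the homotopy cartesian square on the left.
\[
  \xymatrix{ b' \ar[r]^{\beta} \ar[d]_{\varepsilon} & b \ar[d]^{\rho} \\ y \ar[r]_{\beta'} & z }
  \qquad\qquad
  \xymatrix{ z \ar[r] \ar[d]_{\gamma'} & b'' \ar[d]^{\gamma''} \\ d \ar[r]_{\pi} & c }
\]
The cone of $\beta'$ is $b''$, so $z \in \cB$. The morphism $\rho$ has the same fibre as $\varepsilon$, so is a deflation. The weak pushout property gives $\gamma' : z \to d$ with $\gamma'\rho = \gamma$ and $\gamma'\beta' = \mu$. It suffices to prove that $\gamma'$ is admissible.

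The octahedral axiom in the form \cite[prop.\ 1.4.6]{N}, applied to $\mu = \gamma'\beta'$, gives the homotopy cartesian square on the right. Thus $z$ is the fibre of $(\pi,\gamma'') : d \oplus b'' \to c$, with $\gamma'$ as the component $z \to d$. By assumption $\gamma'' = \mu''\varepsilon''$ for a deflation $\varepsilon'' : b'' \to y''$ and an inflation $\mu'' : y'' \to c$.

Let $w$ be the fibre of $(\pi,\mu'') : d \oplus y'' \to c$, and let $\mu' : w \to d$ be the first component. The second component $w \to y''$ has the same fibre $y$ as $\pi$, so $w \in \cB$. The morphism $\mu'$ has the same cone as $\mu''$, so is an inflation. Finally, apply the octahedral axiom to
\[
  (\pi,\gamma'') = (\pi,\mu'') \circ (\id_d \oplus\, \varepsilon'').
\]
This gives $\varepsilon' : z \to w$ with $\mu'\varepsilon' = \gamma'$ and with the same fibre as $\varepsilon''$. So $\varepsilon'$ is a deflation and $\gamma'$ is admissible.
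\end{proof}

\section{Lemmas on tilts}
\label{sec:tilts}

In this section and the next, $\cA$ is proper abelian, $(\cT,\cF)$ is a torsion pair in $\cA$, and $\cB = \Sigma\cF * \cT$. The following facts are known, see \cite{JorSMS}, \cite{Jor}, \cite{Ko}, \cite{L}.

\begin{Lemma}
\label{lem:known}
\leavevmode
\begin{enumerate}
\item The cone of a morphism $\alpha$ in $\cA$ sits in a short triangle $\Sigma\Ker\alpha \to \cone\alpha \to \Coker\alpha$.
\item $\Sigma\cA * \cA$ and $\cB$ are extension closed.
\item $\cA \cap \Sigma\cA = 0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (i), apply the octahedral axiom to the image factorisation of $\alpha$. Part (i) gives $\cA * \Sigma\cA \subseteq \Sigma\cA * \cA$ and $\cT * \Sigma\cF \subseteq \Sigma\cF * \cT$, and these imply (ii). If $a,\Sigma a \in \cA$, then $a \to 0 \to \Sigma a$ is short exact, which proves (iii).
\end{proof}

Conflations, inflations, and deflations now refer to $\cB$. A conflation $\Sigma f \xrightarrow{\iota} b \xrightarrow{\pi} t$ with $f \in \cF$, $t \in \cT$ will be called {\em standard}, as will $\iota$ and $\pi$. Each $b \in \cB$ is the middle term of a standard conflation. If (a) holds, then each morphism from $\Sigma\cF$ to $b$ factors through $\iota$, and each morphism from $b$ to $\cT$ factors through $\pi$.

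\begin{Lemma}
\label{lem:admissible}
If {\rm (a)} holds, then each morphism in $\cB$ is admissible.
\end{Lemma}

\begin{proof}
{\em Step 1: Each morphism in $\Sigma\cF$ is a deflation followed by an inflation with cone in $\Sigma\cF$.} Let $\varphi : f \to f'$ be a morphism in $\cF$, and let $f_1 \subseteq f'$ be the preimage of the torsion subobject of $\Coker\varphi$. Then $f_1$ and $f'/f_1$ are in $\cF$. The induced morphism $\varphi_1 : f \to f_1$ has kernel in $\cF$ and cokernel in $\cT$. By Lemma \ref{lem:known}(i), the fibre $\cone\varphi_1$ of $\Sigma\varphi_1$ is in $\cB$. So $\Sigma\varphi$ is the deflation $\Sigma\varphi_1$ followed by the inflation $\Sigma f_1 \to \Sigma f'$, whose cone is $\Sigma(f'/f_1)$.

{\em Step 2: Each morphism $\delta : t \to \Sigma f$ with $t \in \cT$, $f \in \cF$ is admissible.} There is a triangle $f \to a \xrightarrow{\alpha} t \xrightarrow{\delta} \Sigma f$ with $a \in \cA$. Choose a short exact sequence $t' \xrightarrow{\tau} a \to f'$ with $t' \in \cT$, $f' \in \cF$. The kernel of $\alpha\tau$ embeds in $f$ and its cokernel is a quotient of $t$, so $y = \cone(\alpha\tau)$ is in $\cB$ by Lemma \ref{lem:known}(i). The octahedral axiom for $\alpha\tau$ gives $\delta = \mu\varepsilon$ with short triangles
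\[
  t' \xrightarrow{\alpha\tau} t \xrightarrow{\varepsilon} y
  \qquad\mbox{and}\qquad
  y \xrightarrow{\mu} \Sigma f \to \Sigma f'.
\]
Both are conflations.

{\em Step 3: Each morphism from $b \in \cB$ to an object of $\Sigma\cF$ is admissible.} Apply Lemma \ref{lem:devissage}(i) to a standard conflation for $b$. By Step 1 we can take $c \in \Sigma\cF$, and then Step 2 gives the remaining hypothesis.

{\em Step 4: Each morphism $\gamma : b \to d$ in $\cB$ is admissible.} Choose a standard conflation $\Sigma f \to d \xrightarrow{\pi} t$. By (a), the morphism $\pi\gamma$ is a standard deflation followed by a morphism in $\cT$. So $\pi\gamma$ is admissible by the dual of Step 1. Now use Lemma \ref{lem:devissage}(ii) and Step 3.
\end{proof}

\begin{Lemma}
\label{lem:monic}
If {\rm (a)} holds, then the following are equivalent.
\begin{enumerate}
\item Condition {\rm (b)} holds.
\item Standard inflations are monic and standard deflations are epic in $\cB$.
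\item All inflations are monic and all deflations are epic in $\cB$.
\end{enumerate}
\end{Lemma}

\begin{proof}
A standard conflation is part of a triangle $\Sigma^{-1}t \xrightarrow{\delta} \Sigma f \xrightarrow{\iota} b \xrightarrow{\pi} t$, and every morphism $\delta$ occurs. The morphisms annihilated by $\iota$ are those which factor through $\delta$, and the morphisms which vanish on $\pi$ are those which factor through $\Sigma\delta$. Hence (i) and (ii) are equivalent. Clearly (iii) implies (ii).

Assume (ii). By duality it is enough to show that if $\mu : d \to e$ is an inflation and $\gamma : x \to d$ is a morphism in $\cB$ with $\mu\gamma = 0$, then $\gamma = 0$. Since the cone of an inflation is in $\Sigma\cF * \cT$, the octahedral axiom factors any inflation $\mu$ as
\begin{equation}
\label{equ:factor}
  d \xrightarrow{\mu_1} e_1 \xrightarrow{\mu_2} e
  \qquad\mbox{with $e_1 \in \cB$, $\cone\mu_1 \in \Sigma\cF$, $\cone\mu_2 \in \cT$.}
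\end{equation}
Choose a standard conflation $\Sigma f \xrightarrow{\iota} d \xrightarrow{\pi} t$.

{\em Case 1: $x \in \Sigma\cF$.} By (a), $\gamma$ factors through $\iota$. Replacing $\mu$ by $\mu\iota$, we may assume $d \in \Sigma\cF$. Then $e_1 \in \Sigma\cF$ in \eqref{equ:factor}, so $\mu_2$ is standard and $\mu_1\gamma = 0$. The morphism $\Sigma^{-1}\mu_1$ is in $\cA$ and has its cone in $\cA$, so is monic in $\cA$. Hence $\gamma = 0$.

{\em Case 2: $x \in \cT$.} The fibre of $\mu_1$ is in $\cF$, so $\cC(x,\mu_1)$ is injective. Replacing $\mu$ by $\mu_2$, we may assume $\cone\mu \in \cT$. Complete $\mu\iota$ to a conflation $\Sigma f \to e \xrightarrow{\pi'} t'$. The octahedral axiom gives a short triangle $t \xrightarrow{\mu'} t' \to \cone\mu$ with $\mu'\pi = \pi'\mu$. So $t' \in \cT$, the inflation $\mu\iota$ is standard, and $\mu'$ is monic in $\cA$. Since $x \in \cA$ and $\mu'\pi\gamma = \pi'\mu\gamma = 0$, we get $\pi\gamma = 0$. Thus $\gamma = \iota\gamma'$ with $\mu\iota\gamma' = 0$, and $\gamma' = 0$ by (ii).

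{\em Case 3: $x$ arbitrary.} Choose a standard conflation $\Sigma f_x \xrightarrow{\iota_x} x \xrightarrow{\pi_x} t_x$. Case 1 gives $\gamma\iota_x = 0$, so $\gamma = \gamma'\pi_x$. Since $\pi_x$ is epic in $\cB$, we have $\mu\gamma' = 0$. Case 2 gives $\gamma' = 0$.
\end{proof}

\section{Proof of Theorem \ref{thm:criterion}}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
If (a) and (b) hold, then $\cB$ is proper abelian by Lemmas \ref{lem:abelian}, \ref{lem:known}(ii), \ref{lem:admissible}, and \ref{lem:monic}.

Conversely, let $\cB$ be proper abelian. We claim that if $x \to \Sigma f \to t$ is a conflation with $f \in \cF$, $t \in \cT$, then $t = 0$. Choose a standard conflation $\Sigma f' \to x \to t'$. The composition $\Sigma f' \to x \to \Sigma f$ is an inflation, which we write as $\Sigma\varphi$. Its cone $y$ sits in a short triangle $t' \to y \to t$, so $y \in \cT$.

The kernel of $\varphi$ in $\cA$ lies in $\cF$, so $\Sigma\Ker\varphi \to \Sigma f'$ is a morphism in $\cB$. It is annihilated by the monomorphism $\Sigma\varphi$, so is zero. Thus $\varphi$ is monic in $\cA$, whence $y = \Sigma\cone\varphi \in \Sigma\cA$. By Lemma \ref{lem:known}(iii) we have $y = 0$. Since $t$ is a quotient of $y$ in $\cA$, the claim follows.

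If $b$ is a quotient in $\cB$ of an object of $\Sigma\cF$, then so is the last term of a standard conflation for $b$. That term is zero by the claim, so $b \in \Sigma\cF$. Dually, $\cT$ is closed under subobjects in $\cB$. Hence the image in $\cB$ of a morphism from $\Sigma\cF$ to $\cT$ lies in $\Sigma\cF \cap \cT \subseteq \Sigma\cA \cap \cA = 0$. This proves (a). Now (b) follows from Lemma \ref{lem:monic}, and (a) shows that $(\Sigma\cF,\cT)$ is a torsion pair in $\cB$.

It remains to compute $\Psi(\cB)$. Clearly $\cT \subseteq \cA \cap \cB$. Given $a \in \cA \cap \cB$, choose a short exact sequence $t \xrightarrow{\tau} a \to f$ in $\cA$ with $t \in \cT$, $f \in \cF$. The kernel of $\tau$ in $\cB$ lies in $\cT \subseteq \cA$, so is zero because $\tau$ is monic in $\cA$. Thus $\tau$ is an inflation and $f \in \cB$. Then $\Sigma f \in \cB \cap \Sigma\cB$, which is zero by Lemma \ref{lem:known}(iii) for $\cB$. So $a \in \cT$. Dually, $\cA \cap \Sigma^{-1}\cB = \cF$.
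\end{proof}

\section{Lemmas on intervals}

In this section, $\cA$ is a proper abelian subcategory of $\cC$.

\begin{Lemma}
\label{lem:E}
Let $m \geqslant 1$ be an integer and let $\cA$ satisfy $E_m$. If $(\cT,\cF)$ is a torsion pair with $\cC(\Sigma^{m+1}\cF,\cT) = 0$, then $\cB = \Phi(\cT,\cF)$ belongs to $[\cA,\Sigma\cA]_m^{\circ}$.
\end{Lemma}

\begin{proof}
For $1 \leqslant s \leqslant m$ we have
\[
  \cC(\Sigma^s\cF,\cF) = \cC(\Sigma^s\cT,\cT) = \cC(\Sigma^{s-1}\cT,\cF) = \cC(\Sigma^{s+1}\cF,\cT) = 0,
\]
so $\cB$ satisfies $E_m$. Condition $E_1$ for $\cA$ gives (a). Condition $E_1$ for $\cB$ gives $\cC(\cB,\Sigma^{-1}\cT) = 0 = \cC(\Sigma^2\cF,\cB)$, hence (b). So $\cB$ is proper abelian by Theorem \ref{thm:criterion}. Finally, $\cA = \cT * \cF \subseteq \cB * \Sigma^{-1}\cB$ and $\cB = \Sigma\cF * \cT \subseteq (\cB \cap \Sigma\cA) * (\cB \cap \cA)$.
\end{proof}

\begin{Lemma}
\label{lem:circ}
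Let $\cA$ satisfy $E_1$ and let $\cB \in [\cA,\Sigma\cA]_1^{\circ}$. Then $\Psi(\cB)$ is a torsion pair in $\cA$, and $\Phi\Psi(\cB) = \cB$.
\end{Lemma}

\begin{proof}
Write $\Psi(\cB) = (\cT,\cF)$. We have $\cB \subseteq \Sigma\cF * \cT$ by assumption, and equality holds because $\cB$ is extension closed. Condition $E_1$ for $\cB$ gives $\cC(\cT,\cF) = 0$. It remains to show that each $a \in \cA$ is in $\cT * \cF$.

Since $a \in \cB * \Sigma^{-1}\cB = \Sigma\cF * (\cT * \cF) * \Sigma^{-1}\cT$, there are short triangles
\[
  \Sigma f \to a \xrightarrow{\sigma} w \qquad\mbox{and}\qquad a' \to w \to \Sigma^{-1}t
\]
with $f \in \cF$, $t \in \cT$, $a' \in \cT * \cF \subseteq \cA$. By $E_1$ for $\cA$, the morphism $\sigma$ is a split monomorphism and factors through $a'$. So $a$ is a direct summand of $a'$.

Choose a short exact sequence $t' \to a' \to f'$ with $t' \in \cT$, $f' \in \cF$. As $\cC(t',f') = 0$, the idempotent of $a'$ defining $a$ extends to an idempotent of this sequence. Its image is a short exact sequence with middle term $a$. The end terms lie in $\cT$ and $\cF$, since these are closed under direct summands.
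\end{proof}

\begin{Lemma}
\label{lem:key}
Let $\cA$ satisfy $E_2$ and $\cA \cap (\Sigma^{-2}\cA * \Sigma^2\cA) = 0$. Let $\cB \in [\cA,\Sigma\cA]_1$. If $\Sigma a_1 \to b \to a_0$ is a short triangle with $b \in \cB$ and $a_0,a_1 \in \cA$, then $a_0,\Sigma a_1 \in \cB$.
\end{Lemma}

\begin{proof}
The hypotheses are preserved when we pass to $\cC^{\rm op}$ and replace $\cB$ by $\Sigma^{-1}\cB$, so it is enough to show $a_0 \in \cB$. Since $\cA \preccurlyeq \cB$, there are triangles
\[
  b' \to a_0 \xrightarrow{\gamma} \Sigma^{-1}b'' \to \Sigma b'
  \qquad\mbox{and}\qquad
  y \xrightarrow{\iota} \Sigma^{-1}b'' \to \Sigma^{-1}p \xrightarrow{\delta} \Sigma y
\]
with $b',b'' \in \cB$ and $y,p \in \cA$. By $E_1$ for $\cA$, we have $\gamma = \iota\alpha$ for some $\alpha : a_0 \to y$. The octahedral axiom gives a short triangle
\[
  b' \to \Sigma^{-2}p \to \cone\alpha.
\]
Its end terms are in $\Sigma\cA * \cA$, hence so is $\Sigma^{-2}p$, by Lemma \ref{lem:known}. So there is a triangle
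\begin{equation}
\label{equ:obstruction}
  \Sigma j \to \Sigma^{-2}p \to x \to \Sigma^2 j \qquad\mbox{with $j,p,x \in \cA$.}
\end{equation}
Here $x = 0$ by hypothesis, so $\Sigma^{-1}p \cong \Sigma^2 j$, and $\delta = 0$ by $E_1$ for $\cA$. Hence $y$ is a direct summand of $\Sigma^{-1}b''$, and $y \in \Sigma^{-1}\cB$.

In the exact sequence $\cC(\Sigma^2 a_1,y) \to \cC(a_0,y) \to \cC(b,y)$, the first term vanishes by $E_2$ for $\cA$ and the last by $E_1$ for $\cB$. So $\alpha = 0$ and $\gamma = 0$. Thus $a_0$ is a direct summand of $b'$, and $a_0 \in \cB$.
\end{proof}

\begin{Lemma}
\label{lem:symmetry}
Let $\cB$ be proper abelian. Then $\cA \preccurlyeq \cB$ if and only if $\cB \preccurlyeq \Sigma\cA$. Moreover, $\cB$ is a tilt of $\cA$ if and only if $\Sigma\cA$ is a tilt of $\cB$.
\end{Lemma}

\begin{proof}
The first statement is immediate from the definition. If $\cB = \Sigma\cF * \cT$ is a tilt, then $(\Sigma\cF,\cT)$ is a torsion pair in $\cB$ by Theorem \ref{thm:criterion}, and its tilt is $\Sigma\cT * \Sigma\cF = \Sigma\cA$. Conversely, if $\Sigma\cA$ is a tilt of $\cB$, the same argument shows that $\Sigma\cB$ is a tilt of $\Sigma\cA$.
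\end{proof}

\section{Proofs of Theorems \ref{thm:three}, \ref{thm:two}, and \ref{thm:CY}}

\begin{proof}[Proof of Theorem \ref{thm:two}]
(i): The values of $\Phi$ lie in $[\cA,\Sigma\cA]_1^{\circ}$ by Lemma \ref{lem:E}. The maps are mutually inverse by Theorem \ref{thm:criterion} and Lemma \ref{lem:circ}.

Let $\cB' = \Phi(\cT',\cF')$ and $\cB = \Phi(\cT,\cF)$. If $\cF' \subseteq \cF$, then $\cT \subseteq \cT'$, and as in \cite{Jor} we get
\begin{align*}
  \cB' &\subseteq \Sigma\cF * \cA = \cB * \cF \subseteq \cB * \Sigma^{-1}\cB, \\
  \cB &\subseteq \Sigma\cA * \cT' = \Sigma\cT' * \cB' \subseteq \Sigma\cB' * \cB'.
\end{align*}
So $\cB' \preccurlyeq \cB$. Conversely, $\cB' \preccurlyeq \cB$ implies
\[
  \cF' \subseteq \Sigma^{-1}\cB' \subseteq \Sigma^{-1}\cB * \Sigma^{-2}\cB = \cF * \Sigma^{-1}\cT * \Sigma^{-1}\cF * \Sigma^{-2}\cT.
\]
Then $E_2$ gives $\cC(\cT,\cF') = 0$, so $\cF' \subseteq \cF$.

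(ii): This follows from Lemma \ref{lem:key}.

(iii): Each $x \in \cA \cap (\Sigma^{-2}\cA * \Sigma^2\cA)$ sits in a triangle \eqref{equ:obstruction}, and we must show $x=0$. If $\cC(\cA,\Sigma^2\cA) = 0$, then the two morphisms adjacent to $x$ vanish, so $x = 0$.

In the other cases we claim that $\Sigma j \to \Sigma^{-2}p$ is zero. This is clear under $E_3$. In general $\Sigma^{-2}p \in \Sigma\cA * \cA$ and $\Sigma j \in \Sigma^{-1}\cA * \Sigma^{-2}\cA$, so for $a \in \cA$ condition $E_2$ gives
\[
  \cC(p,\Sigma a) \cong \cC(\Sigma^{-2}p,\Sigma^{-1}a) = 0 \qquad\mbox{and}\qquad \cC(a,\Sigma j) = 0.
\]
Thus $p$ is projective and $j$ is injective in $\cA$. In the last two cases one of them is zero, proving the claim.

It follows that $x \cong \Sigma^{-2}p \oplus \Sigma^2 j$. The projection $x \to \Sigma^{-2}p$ and the inclusion $\Sigma^2 j \to x$ vanish by $E_2$, so $x = 0$.
\end{proof}

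\begin{proof}[Proof of Theorem \ref{thm:three}]
The three parts of Theorem \ref{thm:two} give the bijections. In particular, each member of $[\cA,\Sigma\cA]_1$ is a tilt. By Lemma \ref{lem:E}, it satisfies $E_m$ for each integer $1 \leqslant m \leqslant n-1$, hence satisfies $E_{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CY}]
Let $(\cT,\cF)$ be a torsion pair. As observed in \cite{Jor}, for $t \in \cT$ and $f \in \cF$ the space $\cC(\Sigma^{n+1}f,t) \cong \cC(f,\Sigma^{-n-1}t)$ is dual to $\cC(t,f) = 0$. So $\Phi$ takes values in $[\cA,\Sigma\cA]_n^{\circ}$ by Lemma \ref{lem:E}. The maps are mutually inverse by Theorem \ref{thm:criterion} and Lemma \ref{lem:circ}. The last sentence follows from Theorem \ref{thm:two}(ii) and (iii).
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}

Let $k$ be a field. The examples rely on the following facts.
\begin{itemize}
\setlength\itemsep{4pt}

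\item Let $x_1,\ldots,x_r$ be objects of a $k$-linear triangulated category $\cC$. If $\cC(x_i,x_i) = k$, $\cC(x_i,x_j) = 0$ for $i \neq j$, and $\cC(x_i,\Sigma x_j) = 0$ for all $i,j$, then $\add(x_1 \oplus \cdots \oplus x_r)$ is semisimple and proper abelian, since all its conflations split.

\item The indecomposable objects of $\cD = \mathrm{D}^b(\mod kA_2)$ can be labelled $X_i$ for $i \in \mathbb{Z}$ so that $\mod kA_2 = \add(X_0 \oplus X_1 \oplus X_2)$ and $\Sigma X_i = X_{i+3}$. The space $\cD(X_i,X_j)$ is $k$ if $j-i \in \{0,1\}$, and zero otherwise. There are short triangles $X_i \to X_{i+1} \to X_{i+2}$, and the Serre functor $S$ sends $X_i$ to $X_{i+1}$.

\item Let $\cH$ be a hereditary abelian category, derived equivalent to a finite dimensional algebra, and let $G$ be a standard autoequivalence of $\mathrm{D}^b(\cH)$. Suppose that each $G$-orbit of indecomposable objects meets $\cH$ finitely often, and meets $\Sigma^s\cH$ for some $0 \leqslant s \leqslant N$, where $N$ is fixed. Then the orbit category $\mathrm{D}^b(\cH)/G$, with morphism spaces $\bigoplus_i \operatorname{Hom}(x,G^iy)$, is triangulated, and the projection is a triangulated functor \cite[thm.\ 1]{Ke}. The Serre functor descends to the orbit category.

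\end{itemize}
In both orbit categories below, indecomposable objects keep their endomorphism rings, so the categories are Krull--Schmidt.

\begin{Example}
\label{exa:vect}
Let $n \geqslant 1$ be an integer and $\cC = \mathrm{D}^b(\mod k)$. Then $\cA = \add(k \oplus \Sigma^{n+1}k)$ is proper abelian and satisfies $E_n$. The tilt $\cB$ at the torsion pair $(\add\Sigma^{n+1}k, \add k)$ contains $\Sigma k$ and $\Sigma^{n+1}k$, so does not satisfy $E_n$. If $n = 1$, then $\cB \cap \Sigma\cB \neq 0$, so $\cB$ is not proper abelian.
\end{Example}

\begin{Example}
\label{exa:P1}
Let $G = \Sigma^2( - \otimes \cO(-1))$ and $\cC = \mathrm{D}^b(\operatorname{coh}\mathbb{P}^1_k)/G$. The Serre functor of the derived category is $\Sigma( - \otimes \cO(-2)) \cong \Sigma^{-3}G^2$, so $\cC$ is $(-3)$-Calabi--Yau. In $\cC$ we have $\cO(r) \cong \Sigma^{2r}\cO$ and
\[
  \cC(\cO,\Sigma^s\cO) = \bigoplus_{i \in \mathbb{Z}} H^{s+2i}(\mathbb{P}^1,\cO(-i)).
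\]
This is $k$ for $s = 0$. It vanishes for $s = \pm 1$ and for all even $s < 0$. Hence $\cA = \add\cO \simeq \mod k$ is proper abelian, satisfies $E_2$, and has two torsion pairs. The subcategories
\[
  \cB_r = \Sigma^{-2r}\cA = \add\cO(-r) \qquad (r \geqslant 1)
\]
are pairwise distinct, proper abelian, and satisfy $E_2$.

The kernel of the evaluation map $\cO^{r+1} \to \cO(r)$ is $\cO(-1)^r$. Dualising and twisting, respectively, give short exact sequences of sheaves
\[
  \cO(-r) \to \cO^{r+1} \to \cO(1)^r
  \qquad\mbox{and}\qquad
  \cO(-r-1)^r \to \cO(-r)^{r+1} \to \cO.
\]
Since $\Sigma^{-1}\cO(1) \cong \Sigma\cO$ in $\cC$, the first shows $\cB_r \subseteq \Sigma\cA * \cA$. Since $\Sigma\cO(-r-1) \cong \Sigma^{-1}\cO(-r)$ in $\cC$, the second shows $\cA \subseteq \cB_r * \Sigma^{-1}\cB_r$. So each $\cB_r$ belongs to $[\cA,\Sigma\cA]_2$, which is therefore infinite.
\end{Example}

\begin{Example}
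\label{exa:E0}
In $\cD$, let
\[
  \cA = \add(X_0 \oplus X_5), \qquad \cB = \add(X_0 \oplus X_4 \oplus X_8).
\]
For distinct $i,j \in \{0,4,8\}$ or $i,j \in \{0,5\}$, the only non-zero spaces $\cD(X_i,\Sigma^sX_j)$ are those with $(i,j,s)$ equal to $(0,4,-1)$, $(4,8,-1)$, $(8,0,3)$, or $(5,0,2)$. So $\cA$ and $\cB$ are proper abelian, $\cA$ satisfies $E_\infty$, and $\cB$ does not satisfy $E_1$. By Lemma \ref{lem:E}, $\cB$ is not a tilt of $\cA$. However, $X_8 = \Sigma X_5$ and the short triangle $\Sigma X_0 \to X_4 \to X_5$ show that $\cA \preccurlyeq \cB$.
\end{Example}

\begin{Example}
\label{exa:heptagon}
The category $\cC = \cD/S\Sigma^2$ is $(-2)$-Calabi--Yau, and its indecomposable objects are the $X_i$ with $i \in \mathbb{Z}/7$. For $a,a' \in \mod kA_2$ and $|s| \leqslant 1$, the map $\cD(a,\Sigma^sa') \to \cC(a,\Sigma^sa')$ is bijective. So $\cA = \add(X_0 \oplus X_1 \oplus X_2)$ is proper abelian in $\cC$, satisfies $E_1$, and is equivalent to $\mod kA_2$, which has five torsion pairs.

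The subcategory $\Sigma\cA * \cA$ contains $X_0,\ldots,X_5$. It contains $X_6$ too, by the short triangle $X_5 \to X_6 \to X_0$, so equals $\cC$. Hence all seven distinct suspensions of $\cA$ belong to $[\cA,\Sigma\cA]_1$.
\end{Example}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(i): Sufficiency follows from Lemma \ref{lem:E}, and necessity from Example \ref{exa:vect}.

(ii): If $n \geqslant 3$ and $m \geqslant 1$, use Theorem \ref{thm:three}. If $n \geqslant 1$ and $m \geqslant 3$, let $\cB \in [\cA,\Sigma\cA]_m$. Then $\Sigma\cA \in [\cB,\Sigma\cB]_1$ by Lemma \ref{lem:symmetry}, so $\Sigma\cA$ is a tilt of $\cB$ by Theorem \ref{thm:three}. Hence $\cB$ is a tilt of $\cA$ by Lemma \ref{lem:symmetry}.

Conversely, Example \ref{exa:P1} rules out $\max(m,n) \leqslant 2$, and Example \ref{exa:E0} rules out $m = 0$. In the latter example, Lemma \ref{lem:symmetry} shows that $\Sigma\cA$ belongs to $[\cB,\Sigma\cB]_\infty$ but is not a tilt of $\cB$. This rules out $n = 0$.

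(iii): In Examples \ref{exa:heptagon} and \ref{exa:P1}, the interval has more members than $\TP(\cA)$, and hence more than $[\cA,\Sigma\cA]_n^{\circ}$ by Theorem \ref{thm:CY}.
\end{proof}

\begin{Remark}
\label{rmk:closed}
The subcategory $\add(X_0 \oplus X_2)$ of $\cD$ satisfies $E_\infty$ and all of Definition \ref{def:main}(i) except closure under extensions. Its tilt at $(\add X_2,\add X_0)$ is $\add(X_2 \oplus X_3)$. This is not abelian, because a non-zero morphism $X_2 \to X_3$ is monic and epic in it. So closure under extensions is needed both here and in \cite{Jor}.
\end{Remark}

\end{document}
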